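\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The exact proportion of everywhere locally soluble binary quartics, with a sharp error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava, Cremona and Fisher showed that between 75.9515\% and 75.9663\% of the curves $z^2=f(x,y)$, with $f$ an integral binary quartic form, have points everywhere locally. They found the $p$-adic densities exactly and bounded the real density by computer. We evaluate the real density in closed form, in terms of algebraic numbers and their logarithms and dilogarithms. This gives an exact formula for the proportion, $\rho=0.75965812\ldots$. We also prove that the number of everywhere locally soluble equations of height at most $X$ is $\rho(2X)^5+O(X^4)$. The error term is best possible, and we obtain its analogue for hyperelliptic curves of every genus.
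\end{abstract}

\section{Introduction}

In this paper we determine exactly how often a genus one curve given by a binary quartic over $\Z$ is everywhere locally soluble, and we count such curves with the smallest possible error term.

Fix $g\ge1$, put $n=2g+2$, and consider the equations
\begin{equation}\label{eq}
z^2=f(x,y)=\sum_{i=0}^n a_ix^iy^{n-i}.
\end{equation}
The \emph{height} of $f$ is $H(f)=\max|a_i|$. We call $f$ \emph{soluble} over a field if \eqref{eq} has a solution there with $(x,y)\ne(0,0)$. Let $N_g(X)$ be the number of integral $f$ with $H(f)\le X$ that are soluble over $\R$ and over every $\Q_p$. Write $\rho_g(p)$ and $\rho_g(\infty)$ for the probabilities of solubility over $\Q_p$ and $\R$, when the coefficients are uniformly distributed in $\Z_p^{n+1}$ and $[-1,1]^{n+1}$ respectively. Poonen and Stoll~\cite{PS1,PS2} used Ekedahl's sieve~\cite{Ek} to show that
\[
N_g(X)\sim\rho_g\,(2X)^{n+1},\qquad \rho_g=\rho_g(\infty)\prod_p\rho_g(p).
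\]
When $g=1$ we omit the subscript. Bhargava, Cremona and Fisher~\cite{BCF} proved that $\rho(2)=23087/24528$, and that for odd $p$
\begin{equation}\label{Rp}
\rho(p)=R(p):=1-\frac{4p^7+4p^6+2p^5+p^4+3p^3+2p^2+3p+3}{8(p+1)(p^2+p+1)(p^6+p^3+1)}.
\end{equation}
They left the exact value of $\rho(\infty)$ open. By recursive subdivision of the cube they obtained
\begin{equation}\label{old}
0.873954\le\rho(\infty)\le0.874124,\qquad 0.759515\le\rho\le0.759663 .
\end{equation}

Our formula for $\rho(\infty)$ needs some notation. For a polynomial $P$ with $P(x)^5=\sum\gamma_jx^j$, let
\[
\Psi(P;x)=\gamma_{10}\log x+\sum_{j\ne10}\frac{\gamma_j}{j-10}\,x^{j-10},
\]
which is a primitive of $P(x)^5x^{-11}$. Each of the polynomials
\begin{align*}
P_1&=4x^4-3x^3+2x^2-x, & P_2&=4x^4+3x^3+2x^2-x,\\
P_3&=4x^4+3x^3-2x^2-x, & P_4&=3x^4-2x^3-x^2-1
\end{align*}
has a unique positive root $t_i$, and we put $\Psi_i=\Psi(P_i;t_i)$. Next, let
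\[
K(y,\alpha)=\int_0^{\arcosh y}\log\left|\frac{y-\alpha}{\cosh s-\alpha}\right|ds .
\]
This is a sum of dilogarithms: if $\varphi=\arcosh y$ and $2\alpha=\omega+\omega^{-1}$ with $\omega$ real, then
\[
K(y,\alpha)=\varphi\log|2(y-\alpha)|-\frac{\varphi^2}{2}
+\sum_{\pm}\operatorname{Re}\bigl(\Li_2(\omega^{\pm1})-\Li_2(\omega^{\pm1}e^{-\varphi})\bigr).
\]
Finally, for $c=\pm1$ put $\beta_c=(\sqrt3+c)/2$ and $y_c=(3\sqrt3+c)/2$, and define
\begin{align*}
J_1&=\sum_{c=\pm1}\biggl(\frac{(235\beta_c-491c)\sqrt{1+\beta_c^2}}{225}-\frac{\arsinh\beta_c}{6}-\frac{8c\arsinh(1/\beta_c)}{75}\\
&\hspace{5em}+\frac{47\arcosh y_c}{450\sqrt3}+\frac{K(y_c,-c)+K(y_c,2c)}{15\sqrt3}\biggr),\\
J_2&=\frac{1023091\sqrt{11}}{12096000}+\frac{137\arcosh(7/4)}{900\sqrt3}+\frac{K(7/4,1)}{15\sqrt3}.
\end{align*}

\begin{theorem}\label{thm:real}
The density of soluble binary quartics over $\R$ is
\[
\rho(\infty)=1-\frac1{64}\left(\frac{19241}{1890}+\frac{\Psi_1-\Psi_2+\Psi_3-4\Psi_4}{360}+J_1-J_2\right)=0.87411834\ldots.
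\]
\end{theorem}

Our second result holds in every genus.

\begin{theorem}\label{thm:error}
For each $g\ge1$ and all real $X\ge1$,
\[
N_g(X)=\rho_g\,(2X)^{2g+3}+O_g(X^{2g+2}).
\]
The error term cannot be replaced by $o(X^{2g+2})$.
\end{theorem}

Combining these theorems with \eqref{Rp}, we obtain the following sharp form of \cite[Theorem~3]{BCF}.

\begin{theorem}\label{thm:main}
The number of everywhere locally soluble integral binary quartics of height at most $X$ is $\rho(2X)^5+O(X^4)$, where
\[
\rho=\rho(\infty)\,\frac{23087}{24528}\prod_{p>2}R(p)=0.75965812\ldots
\]
and $\rho(\infty)$ is given by Theorem~\ref{thm:real}. The error term is best possible.
\end{theorem}

The proofs do not use \eqref{old}, so those bounds are an independent check on the formula. So is the Monte Carlo estimate $\rho(\infty)\approx0.87411$ in~\cite{BCF}.

To prove Theorem~\ref{thm:real} we express $\rho(\infty)$ through the mean number of real roots and the probability that all four roots are real. We compute the first from the classical Kac--Rice formula; for uniform coefficients the resulting density has been studied by Kaliada~\cite{Ka}. Exact probabilities that all roots are real, for random equations of degree at most four, were considered by Li~\cite{Li}. We derive the one we need directly.

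For Theorem~\ref{thm:error} we expand the condition of $p$-adic solubility as a sum of periodic functions, and use their invariance under $\SL_2$ to bound their Fourier coefficients. Shankar and Taniguchi~\cite{ST} use ideas of this kind for binary quartics ordered by their invariants. We treat large primes by a version of Ekedahl's argument for prime powers. Quantitative forms of his sieve were given by Bhargava~\cite{Bh} and by Pagano and Sofos~\cite{PaS}. The additional difficulty here is that solubility at $p$ is not determined modulo any fixed power of $p$, and that we cannot afford to lose even a logarithm.

Theorem~\ref{thm:real} is proved in Section~\ref{sec:real} and Theorem~\ref{thm:error} in Section~\ref{sec:count}. The two sections are independent.

\section{The exact density of soluble quartics over $\R$}\label{sec:real}

\subsection{Notation and preliminaries}

We identify $f=ax^4+bx^3+cx^2+dx+e$ with a point of $\R^5$, and put $C=[-1,1]^5$. The cube $C$ and, almost everywhere, the number $r(f)$ of real roots are preserved by $f\mapsto-f$, by $x\mapsto-x$, and by \emph{reversal} $f\mapsto x^4f(1/x)$. Let $\cR$ be the set of quartics with four real roots. Write $u_+=\max(u,0)$.

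For almost all $f$ we have $\one_{r=0}=1-r/2+\one_{r=4}$. Half of the quartics without real roots are negative definite, so
\begin{equation}\label{start}
64(1-\rho(\infty))=32-I+\vol(\cR\cap C),
\end{equation}
where $I$ is the integral over $C$ of the number of positive roots. Define
\begin{align*}
V_1&=\vol\{f\in\cR:\ |b|,|c|,|d|\le1\},\\
V_2&=2\vol\{f\in\cR:\ |a|>1,\ |b|,|c|\le1\},\\
V_3&=2\vol\{f\in\cR:\ |a|,|d|>1,\ |b|,|c|\le1\}.
\end{align*}
We shall see that these are finite. No $f\in\cR$ has $|a|,|e|>1$ and $|b|,|c|\le1$. Indeed, by reversal we may suppose that $|e|\ge|a|$. The sum of the squares of the roots is $(b^2-2ac)/a^2<3$, but by the AM--GM inequality it is at least $4|e/a|^{1/2}\ge4$. Inclusion--exclusion therefore gives
\begin{equation}\label{incl}
\vol(\cR\cap C)=V_1-V_2+V_3 .
\end{equation}

One auxiliary constant occurs in both $I$ and $V_3$, and will cancel. Put
\[
P_0=4x^4-3x^3-2x^2+x,\qquad t_0=\frac{\sqrt{17}-1}{8},\qquad E=\Psi(P_0;t_0)-\Psi(P_0;1).
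\]
The positive roots of $P_0$ are $t_0$ and $1$.

\subsection{Evaluation of $I$}

\begin{proposition}\label{prop:I}
We have $I=\dfrac{41239}{1890}-\dfrac{\Psi_1-\Psi_2+\Psi_3-4\Psi_4}{360}+\dfrac{E}{360}$.
\end{proposition}

\begin{proof}
By the Kac--Rice formula, $I=\int_0^\infty\kappa(x)\,dx$, where $\kappa(x)$ is the integral of $|f'(x)|\,da\,db\,dc\,dd$ over those $f\in C$ with $f(x)=0$. Let $v$ run over the $32$ vertices of $C$, regarded as polynomials. Write $\sigma(\cdot)$ for the product of the nonzero coefficients of a polynomial, and put
\[
D_kv=xv'-kv,\qquad \epsilon_k=(-1)^k\tbinom4k\qquad(0\le k\le4).
\]
Almost everywhere $\one_C(f)=\sum_v\sigma(v)\one_{f\le v}$, the inequality being coefficientwise.

Fix $x>0$. The set $\{f\le v:f(x)=0\}$ is empty if $v(x)<0$. If $v(x)>0$ it is a simplex, on which the $k$th coefficient of $v-f$ is $\lambda_kv(x)x^{-k}$ with $\lambda_k\ge0$ and $\sum\lambda_k=1$. The integral of $|f'(x)|$ over it is
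\[
\frac{v(x)^4}{x^{11}}\int\Bigl|xv'(x)-v(x)\sum_k k\lambda_k\Bigr|\,d\lambda_1\cdots d\lambda_4
=\frac1{2880\,x^{11}}\sum_k\epsilon_k|D_kv(x)|^5 .
\]
Here we have used the Hermite--Genocchi formula for the fourth divided difference of the function $k\mapsto|xv'-kv|^5/120$. Thus, away from finitely many points, $2880\kappa$ is the derivative of
\[
\Phi(x)=\sum_v\sigma(v)\one_{v(x)>0}\sum_k\epsilon_k\sgn(D_kv(x))\,\Psi(D_kv;x).
\]
Near $0$, and near $\infty$, $\Phi$ is a linear combination of $\log x$ and nonconstant powers of $x$. It has finite limits there because $\kappa$ is integrable, so both limits are $0$. Hence $-2880I$ is the sum of the jumps of $\Phi$.

To find the jumps we first record the critical points $t>0$ of the polynomials $h=x^4+bx^3+cx^2+dx$ with $b,c,d=\pm1$:
\[
\begin{array}{|c|c|c|c|}\hline
(b,c,d)&D_0h&t&h(t)\text{ (rounded)}\\ \hline\hline
(-1,1,-1)&P_1&t_1&-0.33\\
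(1,1,-1)&P_2&t_2&-0.17\\
(1,-1,-1)&P_3&t_3&-0.62\\
(-1,-1,1)&P_0&t_0,\ 1&0.20,\ 0\\
(-1,-1,-1)&4x^4-3x^3-2x^2-x&1.29\ldots&-2.33\\ \hline
\end{array}
\]
The other three polynomials have none. The point $t_0$ is a local maximum and the rest are local minima. Negative critical points are found from $x\mapsto-x$. It follows that no vertex has a multiple real root, that $h-1$ always has two real roots, and that $h+1$ has none unless $b=d$ and $c=-1$, when it has two.

\smallskip\noindent\emph{Jumps at roots of vertices.}
At a positive root $t$ of $v$, every $D_kv(t)$ equals $tv'(t)\ne0$, so the terms belonging to $v$ jump by $\sigma(v)\sum_k\epsilon_k\Psi(D_kv;t)$. Since $\sum_k\epsilon_k(D_kv)^5=120v^4D_2v$, we have
\[
\sum_k\epsilon_k\Psi(D_kv;x)=24\bigl(v(x)^5x^{-10}-\gamma(v)\bigr),
\]
where $\gamma(v)$ is the coefficient of $x^{10}$ in $v^5$. The jump is therefore $-24\sigma(v)\gamma(v)$. At a vertex,
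\[
\gamma(v)=120abcde+20(a+e)(bd+3)+20c(ae+bd)+61c .
\]
When $a=b=1$, the product $\sigma\gamma$ is $100-41d$ if $e=-1$, and is $61$ at $(1,1,-1,1,1)$. It is unchanged by $v\mapsto-v$ and by $x\mapsto-x$. Its sum over all real roots of all vertices is thus $4\cdot2\cdot(400+61)$, half of which comes from positive roots. These jumps total $-24\cdot1844$.

\smallskip\noindent\emph{Jumps at sign changes of $D_kv$.}
For each $k$, pair the vertices as $h\pm x^k$, where $h$ has no term in $x^k$. Both members of the pair have $D_kv=D_kh$. At a sign change $t$ of $D_kh$ their jumps cancel unless $|h(t)|<t^k$. In that case they leave $\pm2\sigma(h)\epsilon_k\Psi(D_kh;t)$, with the plus sign if $h/x^k$ has a local minimum at $t$. This quantity is unchanged by $h\mapsto-h$ and by reversal, so it suffices to consider monic $h$ and $k\le2$.

\begin{itemize}
\item For $k=0$ the table gives $2(\Psi_1-\Psi_2+\Psi_3-E)$.
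\item Let $k=1$. If $e=-1$ then $D_1h\ge3x^4-2x^3-x^2+1>0$ for $x>0$. If $e=1$, the vertex $h-x$ must have a positive root, so $h=x^4-x^3-x^2+1$. Then $D_1h=P_4$ and $h(t_4)/t_4\approx-0.08$, giving the jump $-8\Psi_4$.
\item Let $k=2$. If $e=-1$ then $D_2h\ge2x^4-x^3-x+2>0$ for $x>0$. If $e=1$ we find in the same way that $h=x^4-x^3-x+1$. Then $D_2h=(x^2-1)(2x^2-x+2)$ and $h(1)=0$. The jump is $12\Psi(D_2h;1)=-12\cdot48784/63$.
\end{itemize}
The symmetries multiply these contributions by $4$, $4$ and $2$. Hence
\[
2880I=24\cdot1844+24\cdot\frac{48784}{63}-8(\Psi_1-\Psi_2+\Psi_3-4\Psi_4-E).\qedhere
\]
\end{proof}

\subsection{Evaluation of $V_2$ and $V_3$}

Fix $a>0$, $b$, $c$ and $d$. There are no $e$ with $f\in\cR$ unless $f'$ has real roots $x_1<x_2<x_3$. In that case such $e$ form an interval, whose length is the smaller of the integrals of $|f'|$ over $[x_1,x_2]$ and $[x_2,x_3]$. If these intervals have lengths $l_1$ and $l_2$, the first integral minus the second is $a(l_1-l_2)(l_1+l_2)^3/3$. So the smaller integral is the one over the shorter interval.

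\begin{proposition}\label{prop:V2}
We have $V_2=J_2$.
\end{proposition}

\begin{proof}
For $x^4-2x^2+dx+e$ with $d>0$, the shorter interval lies between the two positive critical points. The section of $\cR$ at $(a,b,c)=(1,0,-2)$ therefore has area
\[
2\int_0^1\!\int_0^\infty(4x-4x^3-d)_+\,dd\,dx=\frac{128}{105}.
\]
By translating and scaling $x$, and scaling $f$, we find that for $a>0$ the section at $(a,b,c)$ has area $(3b^2-8ac)_+^{7/2}/(13440a^5)$. Integrating over $c$, and then putting $b=s\sqrt a$, gives
\[
V_2=\frac1{60480}\int_1^\infty\!\!\int_0^1\frac{(3b^2+8a)^{9/2}}{a^6}\,db\,da=\frac{G_9}{30240},
\qquad G_j=\int_0^1(8+3s^2)^{j/2}\log\frac1s\,ds .
\]
Let $U_j=\int_0^1(8+3s^2)^{j/2}ds$. Integration by parts shows that
\[
(j+1)U_j=11^{j/2}+8jU_{j-2},\qquad (j+1)G_j=U_j+8jG_{j-2}.
\]
The substitution $\cosh\varphi=1+3s^2/4$ gives $U_{-1}=\arcosh(7/4)/(2\sqrt3)$ and $G_{-1}=K(7/4,1)/(4\sqrt3)$. The recurrences now yield
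\[
G_9=\frac{1023091}{400}\sqrt{11}+\frac{46032}{5}U_{-1}+8064\,G_{-1}=30240\,J_2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:V3}
We have $V_3=E/360$.
\end{proposition}

\begin{proof}
By symmetry, $V_3$ is $8$ times the volume of the part of $\cR$ with $a,d>1$ and $|b|,|c|\le1$. Write $(a,b,c,d)=(1,-1,-1,1)+(h_4,h_3,h_2,h_1)$, so that all $h_i\ge0$. Then
\[
-f'(x)=\pi(x)-4x^3h_4-3x^2h_3-2xh_2-h_1,\qquad \pi(x)=-P_0(x)/x .
\]
For $x>0$, the function $\pi$ is positive only on $(t_0,1)$.

Suppose that $f'$ has three real roots. Their product is $-d/(4a)<0$, and their mean is $-b/(4a)$. By the AM--GM inequality they cannot all be negative, so $x_1<0<x_2$. Hence $x_2\ge t_0>1/4$. Thus $x_2$ exceeds the mean, and $[x_2,x_3]$ is the shorter interval. The set of admissible $e$ therefore has length $\int_{t_0}^1(-f'(x))_+\,dx$. This remains true, both sides being zero, if $f'$ has only one real root.

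On $(t_0,1)$ we have $\pi(x)<3x^2+2x-1<\min(6x^2,4x)$, so $-f'(x)>0$ already implies $h_2,h_3<2$. We may thus integrate over all $h_i\ge0$, and obtain
\[
V_3=8\int_{t_0}^1\frac{\pi(x)^5}{5!\cdot24x^6}\,dx=\frac E{360}.\qedhere
\]
\end{proof}

\subsection{Evaluation of $V_1$}

Suppose that $u<0$, or that $c>0$ and $0<u<4c^2/9$. Put
\begin{gather*}
\beta=\frac{c+\sqrt{c^2-2u}}2,\qquad w=\sqrt{\beta^2-u},\qquad L=\log\frac{\beta+w}{|\beta-w|},\\
\Theta(c,u)=\frac{(3u+2c^2)L}{4}+\frac{(3\beta-7c)w}{2}.
\end{gather*}
For all other $(c,u)$ put $\Theta(c,u)=0$.

\begin{lemma}\label{lem:area}
Fix $b,c,d$ with $u=bd\ne0$. The set of $(a,e)$ with $f\in\cR$ has area $\Theta(c,u)+\Theta(-c,u)$.
\end{lemma}

\begin{proof}
The quartic $f$ has a double root at $t$ precisely when $t\neq0$ and
\[
a=a(t)=-\frac{3bt^2+2ct+d}{4t^3},\qquad e=e(t)=-\frac{t(bt^2+2ct+3d)}4 .
\]
Put $s=-(bt+d/t)/2$ and $v=bt-d/t$. For this quartic,
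\[
e(t)=\frac{t^2(4s-2c+v)}4,\qquad f''(t)=6s-4c,\qquad a'(t)=-\frac{f''(t)}{4t^3},
\]
and $f/(x-t)^2$ has discriminant $(2s(c-s)-u)/t^2$. Let $T$ be the set of $t$ for which this discriminant is positive.

For almost every $a$, the endpoints of the interval $\{e:f\in\cR\}$ are the values $e(t)$ with $t\in T$ and $a(t)=a$. The upper endpoint has $f''(t)>0$ and the lower has $f''(t)<0$. So the area is
\[
\int_Te(t)\sgn(f''(t))\,|a'(t)|\,dt=\frac1{16}\int_T(4s-2c+v)(6s-4c)\frac{dt}{|t|}.
\]
The involution $t\mapsto d/(bt)$ preserves $s$ and $dt/|t|$ and negates $v$, so we may delete $v$. The map $t\mapsto s$ is two-to-one over $\{s^2>u\}$, and $|dt/t|=|ds|/\sqrt{s^2-u}$. The area is therefore
\[
\frac12\int\frac{(2s-c)(3s-2c)}{\sqrt{s^2-u}}\,ds,\qquad\text{taken over }u<\min\bigl(s^2,\,2s(c-s)\bigr).
\]
If $u<0$ the range is $-\beta(-c,u)<s<\beta(c,u)$. If $u>0$ and $c\ge0$, it is $\sqrt u<s<\beta(c,u)$ when $u<4c^2/9$ and is otherwise empty; the case $c<0$ is symmetric. The lemma follows on using the primitive
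\[
\tfrac12(3u+2c^2)\log\bigl|s+\sqrt{s^2-u}\bigr|+\tfrac12(3s-7c)\sqrt{s^2-u}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:V1}
We have $V_1=J_1$.
\end{proposition}

\begin{proof}
The map $(b,d)\mapsto u=bd$ sends Lebesgue measure on $[-1,1]^2$ to $2\log(1/|u|)\,du$. Let $M_0(\lambda)$ and $M_1(\lambda)$ be the integrals of $\Theta$ and of $\Theta\log(1/|u|)$ over $|c|\le\lambda$, $|u|\le\lambda^2$. Lemma~\ref{lem:area} gives $V_1=4M_1(1)$. Since $\Theta(\lambda c,\lambda^2u)=\lambda^2\Theta(c,u)$, we have
\[
M_0(\lambda)=\lambda^5M_0(1),\qquad M_1(\lambda)=\lambda^5\bigl(M_1(1)-2M_0(1)\log\lambda\bigr).
\]
Differentiating at $\lambda=1$, we obtain
\begin{equation}\label{V1S}
V_1=\tfrac45S_1+\tfrac8{25}(S_0+2S_2),
\end{equation}
where
\[
S_j=\sum_{c=\pm1}\int_{-1}^1\Theta(c,u)\Bigl(\log\frac1{|u|}\Bigr)^jdu\quad(j=0,1),\qquad S_2=\int_{-1}^1\Theta(c,-1)\,dc .
\]

First fix $c=\pm1$. Put $\varphi=\arcosh(3\beta-c)$ and $\Lambda=\varphi/\sqrt3$. With $\beta$ as the variable,
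\[
u=2\beta(c-\beta),\qquad w^2=\beta(3\beta-2c),\qquad dL=\frac{2c\beta\,d\beta}{uw},\qquad d\Lambda=\frac{d\beta}w .
\]
From these relations one checks that the functions
\begin{align*}
F_0&=\Bigl(\frac{3u^2}8+\frac u2\Bigr)L-w\,\frac{(\beta-c)(18\beta^2-54c\beta-1)}{12},\\
F_1&=\Bigl(\frac{3u^2}{16}+\frac u2\Bigr)L-w\,\frac{54\beta^3-264c\beta^2+197\beta+19c}{72}-\frac{7\Lambda}{72}
\end{align*}
satisfy $dF_0=\Theta\,du+d\Lambda/12$ and $dF_1=F_0\,du/u$. Consequently
\[
d\bigl(F_0\log(1/|u|)+F_1\bigr)=\log(1/|u|)\,(\Theta\,du+d\Lambda/12).
\]
The functions $F_0$, $F_0\log|u|$, $F_1$ and $\Lambda$ are continuous across $u=0$ when $c=1$. They vanish at the upper end of the range of $u$, where $w=0$. Moreover $|u|=\frac29|(\cosh\varphi+c)(\cosh\varphi-2c)|$, and at $u=-1$ we have $\beta=\beta_c$ and $\cosh\varphi=y_c$. Hence
\[
S_0=\sum_{c=\pm1}\Bigl(\frac\Lambda{12}-F_0\Bigr)\Big|_{u=-1},\qquad
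S_1=\sum_{c=\pm1}\Bigl(\frac{K(y_c,-c)+K(y_c,2c)}{12\sqrt3}-F_1\big|_{u=-1}\Bigr).
\]

Now fix $u=-1$ and let $c$ vary. Then $c=\beta-1/(2\beta)$, $w^2=1+\beta^2$ and $L=2\arsinh\beta$. In this case $\Theta\,dc=dF_2$, where
\[
F_2=\Bigl(\frac{c^3}6-\frac{3c}4\Bigr)L-w\Bigl(\frac{7\beta^2}9-\frac{83}{36}+\frac{11}{24\beta^2}\Bigr)-\frac{\arsinh(1/\beta)}6 .
\]
Thus $S_2=\sum_{c=\pm1}cF_2$.

At $u=-1$ and $c=\pm1$ we have $\beta^2=c\beta+\frac12$, and the coefficients of $-w$ in $F_0$, $F_1$ and $F_2$ reduce to
\[
\frac{4\beta-13c}6,\qquad\frac{7\beta-43c}{36},\qquad\frac{15-19c\beta}{18}.
\]
Substitution in \eqref{V1S} gives the expression defining $J_1$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:real}}

Insert Propositions~\ref{prop:I}, \ref{prop:V2}, \ref{prop:V3} and~\ref{prop:V1} into \eqref{start} and~\eqref{incl}. The terms $E/360$ cancel, and $32-41239/1890=19241/1890$. This proves the formula.

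The constants have the following rounded values:
\[
\begin{array}{|c|r||c|r||c|r|}\hline
\Psi_1&-1513.785516&\Psi_3&-1650.415236&J_1&1.71804457\\
\Psi_2&-343.333555&\Psi_4&-402.169953&J_2&0.47485494\\ \hline
\end{array}
\]
They give $64(1-\rho(\infty))\approx8.05642573$, so $\rho(\infty)\approx0.874118348$. For the decimal value in Theorem~\ref{thm:main} we also use $\prod_p\rho(p)\approx0.869056376$. This is found by multiplying the factors with $p\le11$, expanding $\log R(p)$ in powers of $1/p$ for the others, and summing with the prime zeta function.

\section{The number of locally soluble equations of bounded height}\label{sec:count}

\subsection{Notation and preliminaries}

In this section $g\ge1$ is arbitrary and $n=2g+2$. Implied constants depend only on $g$ and, where it appears, on $\varepsilon>0$. Let $V$ be the space of binary forms of degree $n$. We write $\Delta$ for the discriminant, $\cont$ for the content, and $f(x)$ for $f(x,1)$. A bar over a form denotes reduction modulo $p$.

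For $f\in V(\Z_p)$, let $\iota_p(f)$ be $1$ if $f$ is insoluble over $\Q_p$ and $0$ otherwise. For $k\ge1$, let $B_{p,k}$ be the set of $f\in V(\Z_p)$ such that $f\equiv\ell^2h\pmod{p^k}$ for some forms $\ell,h$ over the integral closure $\overline{\Z}_p$, with $\ell$ linear and primitive. For $k\le0$ put $B_{p,k}=V(\Z_p)$. For $k\ge1$ these sets decrease with $k$, are defined modulo $p^k$, and are $\SL_2(\Z_p)$-invariant. Also $p^k\mid\Delta$ on $B_{p,k}$.

\begin{lemma}\label{lem:local}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] Fix $a_1,\dots,a_n\in\Z_p$. The values of $a_0$ for which $f\in B_{p,k}$, with $\ell=x-\tau y$ for some $\tau\in\overline{\Z}_p$, lie in $O(1)$ classes modulo $p^k$.
\item[(ii)] Put $c_p=v_p(4\cdot n!^{\,n})$. If $f\notin B_{p,k}$, then $\iota_p$ is constant on the class of $f$ modulo $p^{k+c_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $|\cdot|$ is the $p$-adic absolute value.

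(i) Put $F=f-a_0$. Then $|F'(\tau)|\le p^{-k}$ and $|F(\tau)+a_0|\le p^{-k}$. The first inequality defines a union of at most $n-1$ discs in $\overline{\Z}_p$. Integrating the Taylor expansion of $F'$ shows that $F$ varies by at most $p^{-k}/|n!|$ on each disc. So $a_0$ lies in at most $(n-1)\,n!$ classes.

(ii) Suppose that the class contains an insoluble form $f_1$ and a soluble form $f_2$. Interchanging $x$ and $y$ if necessary, we may assume that $f_2(t)$ is a square for some $t\in\Z_p$. Since $f_1(t)$ is not a square and $1+4p\Z_p$ consists of squares,
\[
\delta:=|f_1(t)|\le p^{-k-c_p}/|4|=p^{-k}|n!|^n .
\]
Let $r$ be the distance from $t$ to the nearest root of $f_1$, and let $j$ be the number of roots at this distance. These roots form a Galois-stable set and none lies in $\Q_p$, so $j\ge2$. The Taylor coefficients $b_i$ of $f_1$ at $t$ satisfy $|b_i|r^i\le\delta$, with equality for $i=j$.

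If $r>|n!|$, it follows that $f_1\equiv0\pmod{p^k}$. Otherwise, the Newton polygon of $f_1'$ provides a root $\tau$ of $f_1'$ with
\[
|\tau-t|\le|b_1/(jb_j)|^{1/(j-1)}\le r/|n!|\le1 ,
\]
and then $|f_1(\tau)|\le\delta/|n!|^n\le p^{-k}$. In both cases $f_1$ lies in $B_{p,k}$, and hence so does $f$.
\end{proof}

\subsection{Expansion in periodic functions}

Let $Y_p$ be the set of forms $\lambda h^2$ in $V(\F_p)$, where $\lambda\in\F_p$ and $h\in\F_p[x,y]$. By Weil's bound there is $p_0=p_0(g)\ge n$ such that, for $p>p_0$, every form outside $Y_p$ takes a nonzero square value. For such $p$ we have $c_p=0$, and $\iota_p(f)=0$ unless $\bar f\in Y_p$.

Let $Y_p'=Y_p$ if $g\ge2$. If $g=1$, let $Y'_p$ consist of the scalar multiples of fourth powers of linear forms. In every genus $\#Y_p\ll p^{n-1}$ and $\#Y_p'\ll p^{n-2}$. For $p>p_0$ put
\[
S_{p,k}=\{f\in B_{p,k}:\bar f\in Y_p\},\qquad S'_{p,k}=\{f\in B_{p,k}:\bar f\in Y'_p\}.
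\]
For $p\le p_0$ put $S_{p,k}=B_{p,k-1-c_p}$ and $S'_{p,k}=\emptyset$. Their Haar measures satisfy
\begin{equation}\label{measure}
\mu(S_{p,k})\ll p^{-k-1},\qquad\mu(S'_{p,k})\ll p^{-k-2}.
\end{equation}
Indeed, by the symmetry between $x$ and $y$ we may assume that $\ell=x-\tau y$. For $p>p_0$, the condition modulo $p$ confines $(a_1,\dots,a_n)$ to a set of measure $O(p^{-1})$ or $O(p^{-2})$. Lemma~\ref{lem:local}(i) then confines $a_0$ to a set of measure $O(p^{-k})$. For $p\le p_0$ this last step suffices.

\begin{proposition}\label{prop:expand}
There are $\SL_2(\Z_p)$-invariant functions $w_{p,k},w'_{p,k}:V(\Z_p)\to[-1,1]$ such that
\[
\iota_p(f)=\sum_{k\ge1}\bigl(w_{p,k}(f)+w'_{p,k}(f)\bigr)\qquad\text{whenever }\Delta(f)\ne0 .
\]
The function $w_{p,k}$ has period $p^k$ and support in $S_{p,k}$. The function $w'_{p,k}$ has period $p^{k+1}$ and support in $S'_{p,k}$.
\end{proposition}

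\begin{proof}
Let $E_k(f)$ be the mean of $\iota_p$ on the class of $f$ modulo $p^k$ for $k\ge1$, and put $E_0=0$. If $\Delta(f)\neq0$ then $E_k(f)=\iota_p(f)$ for large $k$, by Lemma~\ref{lem:local}(ii). For $p\le p_0$ take $w_{p,k}=E_k-E_{k-1}$. For $p>p_0$ and $\bar f\in Y_p'$, take $w_{p,1}=E_1$ and $w'_{p,k}=E_{k+1}-E_k$. Functions not specified are taken to be zero. The supports are as stated, again by Lemma~\ref{lem:local}(ii).

There remains the case where $g=1$, $p>p_0$ and $\bar f=\lambda h^2$ with $\lambda\ne0$ and $h$ separable. If $\lambda$ is a square then $\iota_p(f)=0$. Suppose that it is not, so that every solution reduces to a root of $h$ in $\mathbb P^1(\F_p)$. Move such a root to $x=0$. Then $f'$ has a unique root $t\in p\Z_p$, and
\[
f(x)=f(t)+(x-t)^2U(x),
\]
where $U$ takes nonsquare unit values on $p\Z_p$. Put $\nu=v_p(f(t))\ge1$, which is finite if $\Delta(f)\ne0$.

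If $\nu$ is odd, then $f$ takes no square value on $p\Z_p$. If $\nu$ is even, then $p^{-\nu}f(t+p^{\nu/2}s)$ reduces to a separable quadratic in $s$, and so takes a unit square value. Thus $\iota_p(f)=1$ exactly when $\nu$ is odd at every root of $h$ in $\mathbb P^1(\F_p)$.

We have $\nu\ge j$ if and only if $f$ is divisible modulo $p^j$ by the square of a primitive linear form over $\Z_p$ lifting the given root. Hence $\min(\nu,k)$ is independent of coordinates and depends only on $f$ modulo $p^k$. For $k\ge1$, let $\iota^{(k)}(f)$ be $1$ if $\min(\nu,k)$ is odd at every root and $0$ otherwise, and put $\iota^{(0)}=0$. Then $w_{p,k}=\iota^{(k)}-\iota^{(k-1)}$ has the required properties.
\end{proof}

Now let $q\ge1$ and let $m\mid\rad q$, where $\rad q$ is the product of the primes dividing $q$. On $V(\Z)$ define
\[
W_{q,m}=\prod_{p^k\|q,\ p\nmid m}(-w_{p,k})\prod_{p^k\|q,\ p\mid m}(-w'_{p,k}),
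\]
and let $\cS_{q,m}\subseteq\cS_{q,1}$ be the intersection of the corresponding sets $S_{p,k}$ and $S'_{p,k}$. The function $W_{q,m}$ has period $qm$ and is supported in $\cS_{q,m}$. That set has the smaller period $q$, and by \eqref{measure} its density is at most
\[
\delta_{q,m}=\frac{A^{\omega(q)}}{qm\rad q},
\]
where $A\ge1$ is a constant and $\omega(q)$ is the number of primes dividing $q$. Expanding as an Euler product, we see that
\begin{equation}\label{conv}
\sum_{q,m}\delta_{q,m}(qm)^{1-\varepsilon}<\infty .
\end{equation}
If $f\in\cS_{q,m}$, then $q$ divides a fixed multiple of $\Delta(f)$. So when $\Delta(f)\ne0$ and $H(f)\le X$ we have
\begin{equation}\label{expansion}
\prod_p(1-\iota_p(f))=\sum_{q,m}W_{q,m}(f),
\end{equation}
and the sum has $O(X^\varepsilon)$ nonzero terms. Writing $\langle W\rangle$ for the mean of a periodic function $W$, we also have
\begin{equation}\label{means}
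\sum_{q,m}\langle W_{q,m}\rangle=\prod_p\rho_g(p),
\end{equation}
by the Chinese remainder theorem and absolute convergence.

\subsection{Some lemmas}

Put $D=(n+1)^3$, $\theta=1/(5D)$ and $\eta=\theta/(n+2)$. The first lemma saves a power of the modulus over the trivial lattice point estimate, and applies to moduli slightly larger than $X$.

\begin{lemma}\label{lem:equi}
Let $\Omega\subseteq[-1,1]^{n+1}$ be convex, and let $Q\le X^{1+\eta}$. Let $W:V(\Z)\to[-1,1]$ be $\SL_2(\Z)$-invariant with period $Q$, and put $\delta=\langle|W|\rangle+Q^{-2}$. Then
\[
\sum_{f\in X\Omega\cap V(\Z)}W(f)=\vol(X\Omega)\langle W\rangle+O(X^nQ^{1-\eta}\delta).
\]
\end{lemma}

\begin{proof}
For $\xi\in\Z^{n+1}$, let $\widehat W(\xi)$ be the mean of $W(f)e^{2\pi i\xi\cdot f/Q}$. We first show that
\begin{equation}\label{fourier}
\widehat W(\xi)\ll Q^{-\theta}\delta\qquad(0<|\xi|\le Q^{1/4}).
\end{equation}
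The products
\[
\begin{pmatrix}1&s_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s_2&1\end{pmatrix}\begin{pmatrix}1&s_3\\0&1\end{pmatrix}
\]
are Zariski dense in $\SL_2$. They act on $V$ by a matrix polynomial of degree at most $n$ in each $s_i$, whose nonconstant coefficients span the same space as the operators $\gamma-1$ for $\gamma\in\SL_2(\Q)$. This space is a nonzero two-sided ideal in the span of $\SL_2(\Q)$. Since $V$ is absolutely irreducible, Burnside's theorem shows that it is the whole matrix algebra.

The substitution $s_i=s^{(n+1)^{i-1}}$ keeps the monomials distinct, and gives a matrix polynomial $M(s)$ of degree less than $D$. It follows that the greatest common divisor of the nonconstant coefficients of $\xi\cdot M(s)f$ divides a fixed multiple of $\cont(\xi)\cont(f)$.

By invariance, in the definition of $\widehat W(\xi)$ we may replace $e^{2\pi i\xi\cdot f/Q}$ by the mean of $e^{2\pi i\xi\cdot M(s)f/Q}$ over $s$ modulo $Q$. Hua's bound \cite[Theorem~7.1]{Va} states that, for $P\in\Z[s]$ of degree at most $D$, the mean of $e^{2\pi iP(s)/Q}$ is $O((Q/d)^{-1/D+\varepsilon})$, where $d$ is the greatest common divisor of $Q$ and the nonconstant coefficients of $P$. If $\gcd(\cont f,Q)\le Q^{1/2}$, then $d\ll Q^{3/4}$ and the mean is $O(Q^{-\theta})$. The remaining $f$ have density $O(Q^{-5/2+\varepsilon})$. This proves \eqref{fourier}.

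Let $\phi\ge0$ be a fixed smooth function of integral $1$, supported in the unit ball. Put $h=Q^{1-\eta}\le X$ and $\phi_h(x)=h^{-n-1}\phi(x/h)$. For a bounded measurable set $\mathcal A$, Poisson summation gives
\[
\sum_fW(f)\,(\one_{\mathcal A}*\phi_h)(f)=\sum_\xi\widehat W(\xi)\,\widehat{\one}_{\mathcal A}(\xi/Q)\,\widehat\phi(Q^{-\eta}\xi).
\]
By \eqref{fourier} and the rapid decay of $\widehat\phi$,
\[
\sum_{\xi\ne0}|\widehat W(\xi)\widehat\phi(Q^{-\eta}\xi)|\ll Q^{(n+1)\eta-\theta}\delta=Q^{-\eta}\delta .
\]
Take $\mathcal A=X\Omega$. For $\xi\ne0$ we have $\widehat\one_{\mathcal A}(\xi/Q)\ll X^nQ$, by integrating first in a coordinate with $\xi_i\ne0$. So the smoothed sum satisfies the required estimate.

The error made in smoothing is at most $\sum_f|W(f)|(\one_{\mathcal B}*\phi_h)(f)$, where $\mathcal B$ is the $2h$-neighbourhood of the boundary of $X\Omega$. We apply the same argument to $|W|$, using $|\widehat\one_{\mathcal B}|\le\vol\mathcal B\ll X^nh$. This bounds the error by $O(X^nh\delta)$.
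\end{proof}

From now on $X$ is large, $z=X^{\eta/2}$ and $Z=X^{1+\eta/2}$. Call a positive integer \emph{rough} if all its prime factors exceed $z$. A nonzero integer of size $X^{O(1)}$ has $O(1)$ prime factors exceeding $z$, counted with multiplicity.

\begin{lemma}\label{lem:rough}
There are $O(X^n)$ forms $f$ with $H(f)\le X$ and $\Delta(f)\ne0$ that lie in $\cS_{q,1}$ for some rough $q>X$.
\end{lemma}

\begin{proof}
Such a $q$ divides $\Delta(f)$, so it has $O(1)$ prime factors with multiplicity. Let $f_0=f/\cont f$. This form has at most $n$ roots modulo each prime, so $f_0(1,j)$ is coprime to $q$ for some $j=O(1)$. We replace $f$ by $f(x,y+jx)$. At the cost of a bounded factor in the height and in the count, we may thus assume that the leading coefficient of $f_0$ is coprime to $q$.

For each $p^k\|q$ we can now take $\ell=x-\tau y$ in the definition of $B_{p,k}$. This is clear if $p^k\mid f$. Otherwise $\ell^2$ divides $f_0$ modulo $p$, so the leading coefficient of $\ell$ is a unit.

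The forms $\lambda h^2$ make up a variety of dimension $g+2<n$, so some nonzero polynomial $G\in\Z[a_1,\dots,a_n]$ vanishes identically on them. There are $O(X^n)$ forms of height $O(X)$ with $G=0$. Now fix one of the $O(X^n)$ tuples $(a_1,\dots,a_n)$ with $G\ne0$. Every prime factor of $q$ divides $G(a_1,\dots,a_n)$, so there are $O(1)$ possibilities for $q$. For each of them, Lemma~\ref{lem:local}(i) puts $a_0$ in $O(1)$ classes modulo $q$. As $q>X$, there are $O(1)$ possibilities for $a_0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:error}}

Let $\mathcal F$ be the set of integral forms of height at most $X$ that are soluble over $\R$. It is the set of lattice points in a cube from which the convex set of negative definite forms has been removed. Put
\[
T_0(f)=\sum_{qm\le Z}W_{q,m}(f).
\]
Apply Lemma~\ref{lem:equi} to each term with $Q=qm$, noting that $(qm)^{-2}\le\delta_{q,m}$. By \eqref{conv}, the errors sum to $O(X^n)$, and completing the sum of the means costs $O(X^{n+1}Z^{-1+\varepsilon})$. So \eqref{means} gives
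\begin{equation}\label{mainsum}
\sum_{f\in\mathcal F}T_0(f)=\rho_g(2X)^{n+1}+O(X^n).
\end{equation}
We show in three steps that the left-hand side is $N_g(X)+O(X^n)$.

\begin{enumerate}
\item \emph{Singular forms.} A nonzero form with $\Delta=0$ can be written $h^2f_1$ with $h,f_1$ integral, $\deg h\ge1$ and $H(h)^2H(f_1)\ll X$. Summing over dyadic ranges of $H(h)$ shows that there are $O(X^{n-1}\log X)$ such forms. Of these, $O(X^{(g+2)/2})$ are scalar multiples of squares, and for them we use $T_0(f)\ll Z^{1+\varepsilon}$.

The scalar multiples of squares form a closed subvariety of $V$, for which we fix defining equations over $\Z$. At any other $f$, one of these equations takes a nonzero value of size $X^{O(1)}$. If $W_{q,m}(f)\ne0$, that value is divisible by every prime factor $p>p_0$ of $q$. This leaves $O(X^\varepsilon)$ pairs with $qm\le Z$, so $T_0(f)\ll X^\varepsilon$. Thus singular forms contribute $O(X^n)$ both to $N_g(X)$ and to \eqref{mainsum}. We assume from now on that $\Delta(f)\ne0$.

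\item \emph{Large rough part.} Let $T(f)$ be the sum of $W_{q,m}(f)$ over those $(q,m)$ for which the largest rough divisor of $q$ is at most $Z$. Then
\[
T(f)=\prod_{p\le z}(1-\iota_p(f))\sum_{\substack{q\le Z\text{ rough}\\ m\mid\rad q}}W_{q,m}(f)=O(1),
\]
because $\Delta(f)$ has $O(1)$ rough divisors. By Lemma~\ref{lem:rough}, $T(f)$ equals the full sum \eqref{expansion} for all but $O(X^n)$ forms. Hence the sum of $T(f)$ over the nonsingular $f\in\mathcal F$ is $N_g(X)+O(X^n)$.

\item \emph{The remaining terms.} We have $T(f)-T_0(f)\ll X^\varepsilon$. If this difference is nonzero, then $f\in\cS_{q,m}$ for some pair with $qm>Z$ such that the largest rough divisor of $q$ is at most $Z$.

We may assume that $q\le Zz=X^{1+\eta}$. If not, remove prime factors $p\le z$ from $q$ one at a time until $Z<q\le Zz$, and replace $m$ by $\gcd(m,q)$; this only enlarges $\cS_{q,m}$. In all cases $q>Z^{1/2}$. Apply Lemma~\ref{lem:equi} to the indicator function of $\cS_{q,m}$, which has period $q$. By \eqref{conv}, the number of such $f$ is
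\[
\ll\sum_{qm>Z}X^{n+1}\delta_{q,m}+\sum_{q>Z^{1/2}}2^{\omega(q)}X^nq^{1-\eta}\delta_{q,1}\ll X^{n-\eta/2+\varepsilon}.
\]
So the sum of $T-T_0$ is $O(X^n)$.
\end{enumerate}
This proves the asymptotic formula.

Finally, let $X=j^2$ with $j$ a positive integer. Every form with $a_n=X$ has the rational solution $(x,y,z)=(1,0,j)$, so $N_g$ jumps by at least $(2X+1)^n$ at $X$. The main term is continuous in $X$, so the error is not $o(X^n)$. Theorem~\ref{thm:error} follows, and with it Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Bh} M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem{BCF} M.~Bhargava, J.~Cremona and T.~Fisher, \emph{The proportion of genus one curves over $\Q$ defined by a binary quartic that everywhere locally have a point}, Int. J. Number Theory \textbf{17} (2021), 903--923; arXiv:2004.12085.

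\bibitem{Ek} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{Ka} D.~Kaliada, \emph{On the density function of the distribution of real algebraic numbers}, arXiv:1405.1627.

\bibitem{Li} H.~C.~Li, \emph{The exact probability that the roots of quadratic, cubic, and quartic equations are all real if the equation coefficients are random}, Comm. Statist. Theory Methods \textbf{17} (1988), 395--409.

\bibitem{PaS} C.~Pagano and E.~Sofos, \emph{Diophantine stability and second order terms}, arXiv:2409.12144.

\bibitem{PS1} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. (2) \textbf{150} (1999), 1109--1149.

\bibitem{PS2} B.~Poonen and M.~Stoll, \emph{A local-global principle for densities}, in: Topics in number theory, Kluwer, 1999, 241--244.

\bibitem{ST} A.~Shankar and T.~Taniguchi, \emph{Secondary terms in the first moment of $|\mathrm{Sel}_2(E)|$}, arXiv:2412.00995.

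\bibitem{Va} R.~C.~Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
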